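\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\inn}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}

\begin{document}

\title{Algebraic $q$-difference equations for the motives of quiver moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the motives of the moduli spaces of an acyclic quiver are determined, for every stability, by an explicit finite system of algebraic $q$-difference equations.
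\end{abstract}

\maketitle

\section{Introduction}

The Betti numbers of moduli spaces of quiver representations were computed by Reineke \cite{R03} through the Harder--Narasimhan recursion. Their generating series at a fixed slope later became the building blocks of the wall-crossing formulas of Kontsevich and Soibelman \cite{KS}. The recursion is effective, but it is infinite: each dimension vector brings a new unknown and a new equation. A basic problem is to decide whether these series are cut out by finitely many algebraic equations.

For Euler characteristics of Kronecker moduli this is a question of Kontsevich, recorded by Gross and Pandharipande in \cite[\S1.4]{GP}. Reineke \cite{R11} settled the case of slope one. Mainiero \cite{Ma} proposed an equation for the dimension vectors $(3n,2n)$ of the $3$-Kronecker quiver. He also reports that Kontsevich and Soibelman can prove algebraicity in considerable generality, by an indirect method which produces no equations. More recently these Euler characteristics have been described combinatorially at all slopes by Burcroff, Lee, and Mou \cite{BLM}, and Okada \cite{Ok} has proved Douglas' conjecture on their growth.

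Much less is known for motives, where the algebraic equation should become an algebraic $q$-difference equation. For the trivial stability such equations come from noncommutative Hilbert schemes \cite{R05,ER}. For Kronecker quivers at slope one, equations were derived from spectral networks by Galakhov, Longhi, and Moore \cite{GLM}. The closest result to ours is that of Astruc, Chapoton, Martinez, and Reineke \cite{ACMR}, who proved an algebraic $q$-difference equation for Kronecker moduli of central slope. Their proof rests on dualities which are special to that slope.

The purpose of this note is to solve the motivic problem for all acyclic quivers and all slopes.

The method is taken from the work of Lee, Li, Rupel, and Zelevinsky on quantum greedy bases \cite{LLRZ}. A coefficient of a greedy element obeys one of two recursions, according to the side of a line on which its exponent lies. In \cite[\S3]{LLRZ} this infinite recursion is traded for finite data, namely a bound on the support together with divisibility conditions. The Harder--Narasimhan recursion is also two-sided, with the kernel of the stability in place of the line, and we show that it admits the same trade.

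\subsection{Quiver moduli and their motives}

Let $Q$ be a finite quiver with vertex set $I$ and $m_{ij}$ arrows from $i$ to $j$. Write $\alpha_i$ for the standard basis of $\ZZ^I$, and put
\[
\langle d,e\rangle=\sum_i d_ie_i-\sum_{i,j}m_{ij}d_ie_j,\quad
\out(i)=\sum_j m_{ij}\alpha_j,\quad \inn(i)=\sum_j m_{ji}\alpha_j .
\]
Fix $\theta\in\ZZ^I$ and let $\theta(d)=\theta\cdot d$. A representation $M$ is \emph{semistable} if $\theta(\dim M)=0$ and $\theta(\dim M')\le0$ for all subrepresentations $M'$. Semistability of a given rational slope can always be put in this form.

Let $\cT$ be the ring of formal series $Z=\sum_{d\in\NN^I}Z(d)X^d$ with coefficients in $\QQ(q)$ and product
\[X^dX^e=q^{-\langle d,e\rangle}X^{d+e}.\]
We write $X_i=X^{\alpha_i}$ and denote by $\mm$ the ideal of series without constant term. The \emph{degree} of $X^d$ is $\theta(d)$, and its \emph{order} is $\sum_i d_i$. The component of $Z$ of degree $k$ is denoted $[Z]_k$. The meaning of $\mm_{>0}$, $\mm_{<0}$ and $\mm_{\le0}$ is then clear. For $n\in\ZZ^I$ the \emph{shift} $\sigma^n$ is the automorphism $X^d\mapsto q^{n\cdot d}X^d$, and $\sigma_i=\sigma^{\alpha_i}$.

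Let $R_d$ be the space of representations of dimension $d$, and let $G_d=\prod_i GL_{d_i}$. The quotients $|R_d(\FF_q)|/|G_d(\FF_q)|$ are the coefficients of
\begin{equation}\label{eq:A}
A=\sum_{d}\frac{q^{-\langle d,d\rangle}}{\prod_i\prod_{k=1}^{d_i}(1-q^{-k})}\,X^d .
\end{equation}

\begin{theorem}[\cite{R03}]\label{thm:HN}
There is a factorization $A=A_-A_0A_+$ with $A_-\in1+\mm_{<0}$ and $A_+\in1+\mm_{>0}$, in which $A_0$ has degree $0$ and
\[A_0(d)=|R^{ss}_d(\FF_q)|/|G_d(\FF_q)|\quad\text{for every prime power $q$.}\]
If $Q$ is acyclic, $\theta(d)=0$, and $\theta(e)\ne0$ for all $0<e<d$, then $(q-1)A_0(d)$ is the Poincar\'e polynomial $\sum_k b_{2k}q^k$ of the moduli space of semistable representations of dimension $d$.
\end{theorem}

For $n\in\NN^I$ the \emph{smooth model} $M_{d,n}$ parametrizes semistable representations $M$ of dimension $d$ together with $n_i$ vectors in each $M_i$, such that $\theta(\dim M')<0$ for every proper subrepresentation $M'$ containing these vectors.

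\begin{theorem}[\cite{ER}]\label{thm:ER}
The coefficient of $X^d$ in $F^{(n)}:=A_0^{-1}\sigma^n(A_0)$ is the polynomial counting the $\FF_q$-points of $M_{d,n}$. If $Q$ is acyclic, then $M_{d,n}$ is smooth and projective, and this is its Poincar\'e polynomial.
\end{theorem}

We abbreviate $F_i=F^{(\alpha_i)}$. These series determine $A_0$.

\subsection{Exchange relations}

This section contains our main result.

\begin{definition}
A family $(L_i,U_i)_{i\in I}$ is \emph{pointed} if $L_i\in1+\mm_{\le0}$ and $U_i\in1+\mm_{>0}$ for all $i$. Fix a total order on $I$. For $n=\alpha_{i_1}+\dots+\alpha_{i_r}$ with $i_1\le\dots\le i_r$, set
\begin{align*}
L^{(n)}&=L_{i_1}\cdot\sigma_{i_1}(L_{i_2})\cdots\sigma_{i_1}\!\cdots\sigma_{i_{r-1}}(L_{i_r}),\\
U^{(n)}&=\sigma_{i_1}\!\cdots\sigma_{i_{r-1}}(U_{i_r})\cdots\sigma_{i_1}(U_{i_2})\cdot U_{i_1}.
\end{align*}
The \emph{exchange relations} of $Q$ are
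\begin{equation}\label{eq:exchange}
L_iU_i=1+q^{m_{ii}}\,L^{(\out(i))}\,X_i\,U^{(\inn(i))}\qquad(i\in I).
\end{equation}
\end{definition}

Write $[a]_+=\max(a,0)$. When $Q$ is acyclic, the formulas
\[
h_i^+=\Big[\theta_i+\sum_jm_{ji}h_j^+\Big]_+,\qquad
h_i^-=\Big[-\theta_i+\sum_jm_{ij}h_j^-\Big]_+
\]
define integers $h_i^\pm$ recursively, starting from the sources and from the sinks respectively. A pointed family satisfies the \emph{support condition} if
\begin{equation}\label{eq:support}
[L_i]_k=0\ \text{ for }k<-h_i^-,\qquad [U_i]_k=0\ \text{ for }k>h_i^+ .
\end{equation}
Such a family consists of $N=\sum_i(h_i^-+h_i^++1)$ homogeneous series, namely $[L_i]_k$ for $-h_i^-\le k\le0$ and $[U_i]_k$ for $1\le k\le h_i^+$.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $Q$ be acyclic and let $\theta\in\ZZ^I$.

{\rm(a)} The exchange relations have a unique pointed solution. Its coefficients lie in $\ZZ[q^{\pm1}]$, and $[L^{(n)}]_0=F^{(n)}$ for all $n\in\NN^I$.

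{\rm(b)} This solution satisfies the support condition.

{\rm(c)} Its $N$ components form the unique pointed solution of a system of $N$ polynomial equations over $\ZZ[q^{\pm1}]$ in the $X_i$, the components, and their shifts. The equations are the parts of degree $k$ of \eqref{eq:exchange}, for $-h_i^-\le k\le h_i^+$.

{\rm(d)} At $q=1$ the components, and hence all $F^{(n)}$, are algebraic over $\QQ(X_i:i\in I)$.
\end{theorem}

In view of the report in \cite{Ma}, we claim no priority for the bare statement of algebraicity in (d).

\subsection{Kronecker quivers}

Let $Q$ have $m\ge1$ arrows $1\to2$. Fix coprime $a,b>0$ and take $\theta=(b,-a)$. The elements of degree $0$ are the power series in $t=X^{(a,b)}$, and the exchange relations read
\begin{align*}
L_1U_1&=1+L_2\,\sigma_2(L_2)\cdots\sigma_2^{m-1}(L_2)\,X_1,\\
L_2U_2&=1+X_2\,\sigma_1^{m-1}(U_1)\cdots\sigma_1(U_1)\,U_1.
\end{align*}
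These have the form of two consecutive exchange relations of a rank 2 quantum cluster algebra. Here $h_1^+=b$ and $h_2^-=a$, and $N=m(a+b)+2$ if $1/m\le b/a\le m$.

We call $f\in\QQ(q)[[t]]$ \emph{$q$-algebraic} if $P\big(f(t),f(qt),\dots,f(q^rt)\big)=0$ for some $r$ and some nonzero polynomial $P$ over $\QQ(q)(t)$.

\begin{theorem}\label{thm:scalar}
For all $m$ and all $(a,b)$, the series $A_0(t)$, $F_1(t)$ and $F_2(t)$ are $q$-algebraic.
\end{theorem}

The system of Theorem~\ref{thm:main} is explicit, whereas these single equations are obtained by elimination and we do not write them down. We can, however, give the solution in closed form. Put
\[E(u)=\sum_{n\ge0}\frac{u^n}{(q-1)(q^2-1)\cdots(q^n-1)},\qquad E(u^r)=\sum_{n\in\ZZ} h^{(r)}_nu^n .\]
For a partition $\lambda$, let $s^{(r)}_\lambda=\det\big(h^{(r)}_{\lambda_i-i+j}\big)$ and $c(\lambda)=\sum_{(i,j)\in\lambda}(j-i)$. Note that $s^{(r)}_\lambda=0$ unless $r$ divides $|\lambda|$. Finally set $\kappa=\frac{m(ab+1)}2-\binom a2-\binom b2$.

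\begin{theorem}\label{thm:closed}
We have $A_0(t)=\tau(t)/\tau(q^{-m}t)$, where
\[\tau(t)=\sum_{\lambda}s^{(a)}_\lambda\,s^{(b)}_\lambda\,q^{mc(\lambda)/ab}\,(q^\kappa t)^{|\lambda|/ab}.\]
\end{theorem}

The paper is organized as follows. Section 2 derives the exchange relations for an arbitrary quiver. Section 3 bounds the support and proves Theorem~\ref{thm:main}. Section 4 proves Theorems~\ref{thm:scalar} and~\ref{thm:closed}. Section 5 goes beyond acyclic quivers. It gives a finite system for any series with a polynomiality property, and a subtraction-free recursion for quivers with a loop at every vertex. It also shows by an example that Theorem~\ref{thm:main}(d) fails for general quivers. The Appendix (Section 6) contains two elimination lemmas.

\section{Shifts acting on the quantum torus}

In this section $Q$ is arbitrary.

\begin{lemma}\label{lem:shift}
For every $i\in I$ and $Z\in\cT$ we have
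\begin{gather}
X_i\,\sigma^{\inn(i)}(Z)=\sigma^{\out(i)}(Z)\,X_i,\label{eq:commute}\\
\sigma_i(A)=A+q^{m_{ii}}X_i\,\sigma^{\inn(i)}(A).\label{eq:linear}
\end{gather}
\end{lemma}

\begin{proof}
Put $\nu(d)=\inn(i)\cdot d+\out(i)\cdot d-d_i$. We have $\langle\alpha_i,d\rangle=d_i-\out(i)\cdot d$ and $\langle d,\alpha_i\rangle=d_i-\inn(i)\cdot d$. So for $Z=X^d$ both sides of \eqref{eq:commute} equal $q^{\nu(d)}X^{d+\alpha_i}$.

Since $\langle\alpha_i,\alpha_i\rangle=1-m_{ii}$, formula \eqref{eq:A} gives
\[
(q^{d_i+1}-1)A(d+\alpha_i)
=q^{d_i+1-\langle\alpha_i,d\rangle-\langle d,\alpha_i\rangle-\langle\alpha_i,\alpha_i\rangle}A(d)
=q^{m_{ii}+\nu(d)}A(d).
\]
This is the equality of the coefficients of $X^{d+\alpha_i}$ in \eqref{eq:linear}. Monomials not involving $X_i$ are fixed by $\sigma_i$.
\end{proof}

Write $A=BC$ with $B=A_-A_0$ and $C=A_+$. The \emph{Harder--Narasimhan family} is
\begin{equation}\label{eq:HNfamily}
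L_i=B^{-1}\sigma_i(B),\qquad U_i=\sigma_i(C)\,C^{-1}.
\end{equation}
It is pointed, since $1+\mm_{\le0}$ and $1+\mm_{>0}$ are groups stable under shifts. For this family the products defining $L^{(n)}$ and $U^{(n)}$ telescope:
\begin{equation}\label{eq:telescope}
L^{(n)}=B^{-1}\sigma^n(B),\qquad U^{(n)}=\sigma^n(C)\,C^{-1}.
\end{equation}

\begin{proposition}\label{prop:exchange}
The Harder--Narasimhan family satisfies the exchange relations, and $[L^{(n)}]_0=F^{(n)}$.
\end{proposition}

\begin{proof}
Multiply \eqref{eq:linear} by $B^{-1}$ on the left and by $C^{-1}$ on the right. This gives
\[L_iU_i=1+q^{m_{ii}}B^{-1}X_i\,\sigma^{\inn(i)}(B)\,U^{(\inn(i))}.\]
By \eqref{eq:commute} and \eqref{eq:telescope} we have $B^{-1}X_i\,\sigma^{\inn(i)}(B)=L^{(\out(i))}X_i$, which proves \eqref{eq:exchange}.

On the subring of series of degree at most $0$, the map $Z\mapsto[Z]_0$ is a ring homomorphism. It commutes with shifts and sends $B$ to $A_0$. Hence it sends $L^{(n)}$ to $A_0^{-1}\sigma^n(A_0)$.
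\end{proof}

\section{Support and divisibility}

The following lemma is our counterpart of the passage in \cite[\S3]{LLRZ} from a recursion to a divisibility condition. It is a formal Wiener--Hopf factorization.

\begin{lemma}\label{lem:factor}
Every $Z\in1+\mm$ factors uniquely as $Z=LU$ with $L\in1+\mm_{\le0}$ and $U\in1+\mm_{>0}$. For $d\neq0$ the coefficients satisfy
\begin{equation}\label{eq:recursion}
Z(d)-\sum_{\substack{e+f=d\\ e,f\ne0}}q^{-\langle e,f\rangle}L(e)U(f)=
\begin{cases}L(d)&\text{if }\theta(d)\le0;\\ U(d)&\text{if }\theta(d)>0.\end{cases}
\end{equation}
Moreover, for every $h\ge0$:

{\rm(1)} if $Z$ has no component of degree $>h$, then neither has $U$;

{\rm(2)} if $Z$ has no component of degree $<-h$, then neither has $L$.
\end{lemma}

\begin{proof}
The equation $Z=LU$ is equivalent to \eqref{eq:recursion}, which has a unique solution by induction on the order. For (1), write $U=L^{-1}Z$ and note that $L^{-1}$ has no component of positive degree. For (2), write $L=ZU^{-1}$ and note that $U^{-1}$ has no component of negative degree.
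\end{proof}

\begin{proposition}\label{prop:unique}
For any quiver, the Harder--Narasimhan family is the only pointed solution of \eqref{eq:exchange}. Its coefficients lie in $\ZZ[q^{\pm1}]$.
\end{proposition}

\begin{proof}
Let $Z_i$ be the right hand side of \eqref{eq:exchange}. Because of the factor $X_i$, each coefficient $Z_i(d)$ is a polynomial over $\ZZ[q^{\pm1}]$ in coefficients of the family of order smaller than that of $d$. By \eqref{eq:recursion} the same is true of $L_i(d)$ and $U_i(d)$. Both claims follow by induction on the order.
\end{proof}

\begin{proposition}\label{prop:support}
If $Q$ is acyclic, then the Harder--Narasimhan family satisfies the support condition.
\end{proposition}

\begin{proof}
Suppose the bound on $U_j$ holds for every $j$ with an arrow $j\to i$. This is vacuous when $i$ is a source. Then $U^{(\inn(i))}$ has degree at most $\sum_jm_{ji}h_j^+$, while $L^{(\out(i))}$ has degree at most $0$. So the right hand side of \eqref{eq:exchange} has degree at most $h_i^+$, and Lemma~\ref{lem:factor}(1) gives the bound on $U_i$. As $Q$ is acyclic, induction proves the bound for all $i$.

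Now suppose the bound on $L_j$ holds for every $j$ with an arrow $i\to j$. Then the right hand side of \eqref{eq:exchange} has no component of degree below
\[\min\Big(0,\ \theta_i-\sum_jm_{ij}h_j^-\Big)=-h_i^-.\]
Lemma~\ref{lem:factor}(2) and induction from the sinks complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (a) follows from Propositions~\ref{prop:exchange} and~\ref{prop:unique}, and (b) is Proposition~\ref{prop:support}.

For (c), take any pointed family satisfying \eqref{eq:support}. The estimates in the proof of Proposition~\ref{prop:support} show that both sides of the $i$th relation have all their degrees in $[-h_i^-,h_i^+]$. So \eqref{eq:exchange} is equivalent to its $N$ components in these degrees. Each of them is a polynomial equation in the $X_i$ and the shifts of the $N$ components of the family. Uniqueness follows from (a).

For (d), denote by $y_1,\dots,y_N$ the components of the series $L_i-1$ and $U_i-1$. We have
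\[L_iU_i-1=(L_i-1)+(U_i-1)+(L_i-1)(U_i-1),\]
so the system takes the form
\begin{equation}\label{eq:normal}
y_\nu=\Phi_\nu\qquad(1\le\nu\le N),
\end{equation}
where every monomial of $\Phi_\nu$ either contains some $X_i$ or is a product of at least two shifted unknowns. By (a) we may set $q=1$. The ring then becomes commutative and the shifts become trivial, so Lemma~\ref{lem:jacobian} shows that the $y_\nu$ are algebraic. Finally $F^{(n)}=\prod_i[L_i]_0^{n_i}$ at $q=1$.
\end{proof}

\section{Kronecker moduli of arbitrary slope}

We keep the notation of \S1.3. The ring $\cT$ is now the completed algebra on $X_1,X_2$ with $X_1X_2=q^mX_2X_1$, and one checks directly that
\begin{equation}\label{eq:kron}
A=E(X_1)E(X_2),\qquad t=q^{\binom a2+\binom b2}X_2^bX_1^a,\qquad X^dt=q^{m\theta(d)}tX^d .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:scalar}]
For each $k\in\ZZ$, the set of $d\in\NN^2$ with $\theta(d)=k$ has the form $d^k+\NN(a,b)$. So a homogeneous element of degree $k$ can be written uniquely as $f(t)X^{d^k}$ with $f\in\QQ(q)[[t]]$. Write each $y_\nu$ of \eqref{eq:normal} in this way, with coefficient $f_\nu(t)$.

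A shift replaces $f_\nu(t)$ by a power of $q$ times some $f_\nu(q^jt)$. By \eqref{eq:kron}, moving a monomial past $f_\nu(t)$ also replaces it by some $f_\nu(q^jt)$. Moreover $X^{d^k}X^{d^l}$ is a monomial in $q^{\pm1}$ and $t$ times $X^{d^{k+l}}$. Thus \eqref{eq:normal} becomes a system of $N$ commutative polynomial equations over $\QQ(q)[t]$ in the series $f_\nu(q^jt)$.

Let $J$ be the linearization of this system at its solution. It acts on the space $\Lambda$ of $N$-tuples of homogeneous elements of $\mm$ of the prescribed degrees. By the form of the $\Phi_\nu$, it is the identity plus an operator which strictly raises the order. Hence $J(\Lambda)=\Lambda$. In the coordinates above, $\Lambda$ contains $t\,\QQ(q)[[t]]^N$. So Lemma~\ref{lem:elimination} shows that every $f_\nu$ is $q$-algebraic. In particular this holds for $F_i=[L_i]_0$.

Finally, $F_1(t)=A_0(q^at)/A_0(t)$. If the series $A_0(q^jt)$ were algebraically independent over $\QQ(q)(t)$, then so would be their ratios $F_1(q^jt)$. Hence $A_0$ is $q$-algebraic too.
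\end{proof}

For the closed formula we represent $\cT$ by infinite matrices and compute one minor in two ways. This use of the quantum torus is familiar from the melting crystal model \cite{NT}. For $a=b=1$ the series $\tau$ has the shape of the partition function of a local curve \cite{BP}.

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Embed $\QQ(q)$ in the non-Archimedean field $\mathbb{K}=\QQ((q^{-1/2ab}))$. Let $z$ be a formal variable and put $D_k=q^{mk(k+1)/2ab}$. On a basis $v_k$ ($k\in\ZZ$) define
\[X_1v_k=z\,v_{k+b},\qquad X_2v_k=z\,\frac{D_{k-a}}{D_k}\,v_{k-a}.\]
Since $D_{k-a}/D_k=q^{-mk/b+m(a-1)/2b}$, these operators satisfy $X_1X_2=q^mX_2X_1$. So $\cT$ acts by $\ZZ\times\ZZ$ matrices over $\mathbb{K}[[z]]$ which are banded modulo each power of $z$. A monomial of degree $l$ sends $v_k$ to a multiple of $v_{k+l}$. By \eqref{eq:kron},
\[t\,v_k=q^{-mk}\,T\,v_k,\qquad\text{where } T=q^{-\kappa}z^{a+b}.\]
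Let $\Delta_n$ be the principal minor of $A$ on the indices $0,\dots,n-1$.

First we use $A=E(X_1)E(X_2)$. The $(j,k)$ entries of the two factors are
\[z^{(j-k)/b}\,h^{(b)}_{j-k}\qquad\text{and}\qquad z^{(k-j)/a}\,h^{(a)}_{k-j}\,D_j/D_k .\]
The first vanishes for $k>j$. So the Cauchy--Binet formula expresses $\Delta_n$ as a sum over the $n$-element sets of integers less than $n$. These are the sets $\{i-1-\lambda_i:1\le i\le n\}$, where $\lambda$ is a partition with at most $n$ parts. The term indexed by $\lambda$ is
\[s_\lambda^{(a)}s_\lambda^{(b)}\,z^{|\lambda|(a+b)/ab}\prod_{i}\frac{D_{i-1-\lambda_i}}{D_{i-1}} .\]
As $D_{k-1}/D_k=q^{-mk/ab}$, the last product is $q^{mc(\lambda)/ab}$. Hence $\Delta_n\to\tau(T)$ as $n\to\infty$.

Next we use $A=A_-A_0A_+$. For $0\le j,k<n$, the $(j,k)$ entry of $A$ is
\[\sum_{l\ge\max(j,k)}(A_-)_{jl}\;A_0(q^{-ml}T)\;(A_+)_{lk}.\]
The terms with $l<n$ give a product of two unitriangular $n\times n$ matrices and a diagonal one. Its determinant is $\prod_{l=0}^{n-1}A_0(q^{-ml}T)$.

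We claim that the terms with $l\ge n$ do not affect the limit. Work modulo $z^r$, so that only finitely many monomials of $\cT$ act nontrivially. The entries of each monomial in the columns $l\ge0$ are bounded in $\mathbb{K}$. If the monomial involves $X_2$, they tend to $0$ as $l\to\infty$. Every monomial of $A_--1$ involves $X_2$, so the terms with $l\ge n$ tend to $0$ as $n\to\infty$, uniformly in $j,k$. Now consider a matrix congruent to the identity modulo $z$. Modulo $z^r$, its determinant is a polynomial with integer coefficients, of degree less than $r$, in $z$-coefficients of its entries. The claim therefore follows from the ultrametric inequality.

We conclude that $\tau(T)=\prod_{l\ge0}A_0(q^{-ml}T)$, and the theorem follows.
\end{proof}

Taking the coefficient of $t$ and using Theorem~\ref{thm:HN}, we obtain the following.

\begin{corollary}
For coprime $a,b$, the Poincar\'e polynomial of the $m$-Kronecker moduli space of dimension vector $(a,b)$ is
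\[(q-1)(1-q^{-m})\,q^\kappa\sum_{|\lambda|=ab}s^{(a)}_\lambda s^{(b)}_\lambda\,q^{mc(\lambda)/ab}.\]
\end{corollary}

\begin{remark}
By a theorem of Littlewood, $s_\lambda^{(r)}$ vanishes unless the $r$-core of $\lambda$ is empty. In that case it is, up to sign, the product of the $s^{(1)}_\mu$ over the $r$-quotient of $\lambda$, and each $s^{(1)}_\mu$ is given by the hook formula \cite[Chapter I]{Mac}. For $m=3$ and $(a,b)=(2,3)$ eight partitions contribute, and the corollary gives
\[\frac{q^{11}-3q^7-2q^6+2q^5+3q^4-1}{(q-1)(q^2-1)^2}=1+q+3q^2+3q^3+3q^4+q^5+q^6 .\]
\end{remark}

\section{Beyond acyclic quivers}

\subsection{Finite series}

The support bound needs much less than the explicit form \eqref{eq:A}. In this subsection $\langle\ ,\ \rangle$ is any bilinear form with values in $\frac12\ZZ$ whose antisymmetrization is integral, and coefficients lie in $\QQ(q^{1/2})$. Call a series $A\in1+\mm$ \emph{finite} if all the series
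\[P_i=A^{-1}\sigma_i(A),\qquad P_i'=\sigma_i(A)A^{-1}\]
are polynomials with coefficients in $\ZZ[q^{\pm1/2}]$. Factor $A=BC$ by Lemma~\ref{lem:factor}. Define $L_i,U_i$ by \eqref{eq:HNfamily}, and define $U^{(n)}$ by \eqref{eq:telescope} for all $n\in\ZZ^I$.

\begin{theorem}\label{thm:finite}
Let $A$ be finite. Let $-h_i^-$ be the least degree occurring in $P_i$, and let $h_i^+$ be the greatest degree occurring in $P_i'$. Then $(L_i,U_i)$ satisfies \eqref{eq:support}. Its $N$ components form the unique pointed solution of a system of $N$ polynomial $q$-difference equations, and they are algebraic at $q^{1/2}=1$.
\end{theorem}

\begin{proof}
We have
\[L_iU_i=B^{-1}\sigma_i(A)C^{-1}=CP_iC^{-1}=B^{-1}P_i'B.\]
Define $n(d)\in\ZZ^I$ by $n(d)\cdot e=\langle d,e\rangle-\langle e,d\rangle$, so that $ZX^d=X^d\sigma^{n(d)}(Z)$ for all $Z$. Then $CX^dC^{-1}=X^dU^{(n(d))}$ has no component of degree below $\theta(d)$. Likewise $B^{-1}X^dB$ has no component of degree above $\theta(d)$. So the degrees of $L_iU_i$ lie in $[-h_i^-,h_i^+]$, and Lemma~\ref{lem:factor} gives \eqref{eq:support}.

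The system is
\[[L_iU_i]_k=\sum_dP_i(d)\,X^d\,\big[U^{(n(d))}\big]_{k-\theta(d)}\qquad(-h_i^-\le k\le h_i^+).\]
Each $U^{(n)}$ is a finite product of shifts of the $U_j^{\pm1}$, and we fix one such expression for each $n$ that occurs. Since $U_j-1$ has positive degree, every component of $U_j^{-1}$ is a polynomial in the components of $U_j$. So the equations are polynomial. The term $d=0$ contributes only the constant $1$, so the system has the form \eqref{eq:normal}. Uniqueness and integrality follow by induction on the order, and algebraicity follows from Lemma~\ref{lem:jacobian}.
\end{proof}

\begin{remark}
The product of quantum dilogarithms along a reddening sequence of a quiver is finite, possibly after replacing $q$ by $q^{-1}$. Indeed, conjugation by this product relates the initial and final quantum clusters; see \cite{Ke}. The series $P_i$ and $P_i'$ are then quantum $F$-polynomials, up to a shift, and these are polynomials by the quantum Laurent phenomenon \cite{BZ}.
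\end{remark}

\subsection{Quivers with loops}

We return to the series \eqref{eq:A}. The recursion \eqref{eq:recursion} involves subtraction, and for acyclic quivers we do not know how to avoid this. A loop allows one to do so.

\begin{theorem}\label{thm:loops}
Suppose that every vertex of $Q$ carries a loop, and put
\[K_i=q^{m_{ii}}\,\sigma_i\big(L^{(\out(i)-\alpha_i)}\big)\,X_i\,\sigma_i\big(U^{(\inn(i)-\alpha_i)}\big).\]
Then each of $L_i$ and $U_i$ is a sum of products $[K_i]_{k_1}\cdots[K_i]_{k_r}$ with $r\ge0$. For $L_i$ the sum is over the sequences with $k_1+\dots+k_s\le0$ for $1\le s\le r$. For $U_i$ it is over the sequences with $k_s+\dots+k_r>0$ for $1\le s\le r$.
\end{theorem}

Since $K_i$ contains the factor $X_i$, this is a subtraction-free recursion for the counting polynomials of all smooth models of $Q$, for any stability. For $\theta=0$ one has $U_i=1$, and it reduces to a count of forests as in \cite{R05,ER}.

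\begin{proof}
By \eqref{eq:telescope} we have
\[L^{(\out(i))}=L_i\,\sigma_i\big(L^{(\out(i)-\alpha_i)}\big),\qquad U^{(\inn(i))}=\sigma_i\big(U^{(\inn(i)-\alpha_i)}\big)\,U_i.\]
So \eqref{eq:exchange} reads $L_i(1-K_i)U_i=1$, that is, $U_iL_i=\sum_{r\ge0}K_i^r$.

Let $L_i'$ and $U_i'$ be the two sums in the statement. We use the ladder decomposition of a random walk \cite[Chapter XII]{Fe}. Cut a sequence $(k_1,\dots,k_r)$ at the first place where its partial sums, including the empty one, attain their maximum. This is the only way to write it as a sequence indexing a term of $U_i'$ followed by a sequence indexing a term of $L_i'$. Hence $U_i'L_i'=U_iL_i$. Then $U_i^{-1}U_i'=L_i(L_i')^{-1}$ lies in both $1+\mm_{>0}$ and $1+\mm_{\le0}$, so it equals $1$.
\end{proof}

We end by showing that some finiteness hypothesis is needed.

\begin{proposition}
Let $Q$ have two loops at the vertex $1$ and two arrows $1\to2$, and let $\theta=(1,-1)$. At $q=1$ the series $F_1$ is transcendental over $\QQ(t)$, where $t=X_1X_2$.
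\end{proposition}

\begin{proof}
The shifts $\sigma_1$ and $\sigma_2$ agree in degree $0$, so $F_1=F_2=:F$. By Proposition~\ref{prop:unique} we may set $q=1$ in \eqref{eq:exchange}, which gives
\[L_1U_1=1+X_1L_2^2\,(L_1U_1)^2,\qquad L_2U_2=1+X_2U_1^2 .\]
The second relation and Lemma~\ref{lem:factor}(2) give $L_2=F+X_2$. The first says that $L_1U_1$ is the Catalan series evaluated at $X_1L_2^2$, so
\[\log(L_1U_1)=\sum_{n\ge1}\frac1{2n}\binom{2n}nX_1^n(F+X_2)^{2n}.\]
Taking the part of degree $0$ and putting $w=tF$, we get
\[\log F=\sum_{n\ge1}\frac1{2n}\binom{2n}n^2w^n .\]
If $F$ were algebraic over $\QQ(t)$, it would be algebraic over $\QQ(w)$. So would its logarithmic derivative, and hence $\sum_{n}\binom{2n}n^2w^n$. This is impossible: the coefficients are asymptotic to $16^n/\pi n$, so the series diverges logarithmically as $w\to1/16$.
\end{proof}

\section{Appendix: two elimination lemmas}

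Both arguments are standard in commutative and difference algebra. We include them for completeness.

\begin{lemma}\label{lem:jacobian}
Let $y_1,\dots,y_N\in\QQ[[X_i:i\in I]]$ have no constant term and satisfy $y_\nu=\Phi_\nu(X,y)$. Suppose that each $\Phi_\nu$ is a polynomial over $\QQ$ whose monomials either contain some $X_i$ or have degree at least $2$ in $y$. Then every $y_\nu$ is algebraic over $\QQ(X)$.
\end{lemma}

\begin{proof}
The matrix $(\delta_{\mu\nu}-\partial\Phi_\mu/\partial y_\nu)$ is the identity at $X=0$, so it is invertible. Therefore every derivation of the field $\QQ(X,y)$ over $\QQ(X)$ vanishes. In characteristic $0$ this means that the extension is algebraic.
\end{proof}

Let $S$ denote the operator $f(t)\mapsto f(qt)$.

\begin{lemma}\label{lem:elimination}
Let $f_1,\dots,f_N\in\QQ(q)[[t]]$ satisfy $N$ polynomial equations $\Psi_\mu=0$ over $\QQ(q)[t]$ in the series $S^jf_\nu$ $(j\in\ZZ)$. Let $J$ be the matrix of operators
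\[J_{\mu\nu}=\sum_j\frac{\partial\Psi_\mu}{\partial(S^jf_\nu)}\,S^j .\]
If the image of $\QQ(q)[[t]]^N$ under $J$ contains $t\,\QQ(q)[[t]]^N$, then every $f_\nu$ is $q$-algebraic.
\end{lemma}

\begin{proof}
Let $k=\QQ(q)(t)$, and let $K\subset\QQ(q)((t))$ be the field generated over $k$ by all the $S^jf_\nu$. The skew Laurent polynomial ring $\mathcal{D}=K[S^{\pm1}]$ is a Noetherian domain, so it has a division ring of fractions. It acts on the K\"ahler differentials $\Omega_{K/k}$ by $S(g\,dh)=S(g)\,dS(h)$. Differentiating the equations gives $\sum_\nu J_{\mu\nu}\,df_\nu=0$ for all $\mu$.

We claim that the rows of $J$ are left linearly independent over $\mathcal{D}$. Suppose $\lambda J=0$ for a row vector $\lambda$. By hypothesis each entry $\lambda_\mu=\sum_jc_jS^j$ annihilates $t^n$ for all $n\ge1$. Thus $\sum_jc_jq^{jn}=0$ for all $n\ge1$, and the Vandermonde determinant shows that all $c_j$ vanish.

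It follows that the quotient of $\mathcal{D}^N$ by the rows of $J$ is a torsion module. So each $df_\nu$ is annihilated by a nonzero element of $\mathcal{D}$. In other words, finitely many of the differentials $d(S^jf_\nu)$ are linearly dependent over $K$. In characteristic $0$, the corresponding series $S^jf_\nu$ are then algebraically dependent over $k$. Applying a power of $S$ makes all the exponents $j$ nonnegative.
\end{proof}

\end{document}
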